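\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FFF}{\mathbb F_2^+}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\GA}{{\mathfrak A}}
\newcommand{\GB}{{\mathfrak B}}
\newcommand{\GC}{{\mathfrak C}}
\newcommand{\GJ}{{\mathfrak J}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\tr}[3]{\langle #1;\,#2,\,#3\rangle}

\begin{document}

\title{The exact backward complexity of the Jacaranda tree, and more on substreetutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraviera and Leplaideur showed that a tree in the minimal set generated by the Jacaranda tree has at most $3^n$ preimages of order $n$. We compute the maximal number of preimages for every $n$. It lies between $\frac{3\sqrt3}2\sqrt n$ and $\frac{9\sqrt3}4\sqrt n$, and both constants are optimal.

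We prove their two conjectures in a sharper form: the number of patches of size $n$, and the number of preimages of order at most $n$ of any tree, both grow like $n^{\log_2(1+\sqrt2)}$.

We then consider general marked substreetutions of length 2 with two colors. We find those which generate an infinite minimal set and, among them, those for which preimages are finite in number. For these the growth is $O(n^{\log_83})$, and the exponent is attained.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main motivations}
Substreetutions are substitutions acting on colored binary trees. They were introduced by Baraviera and Leplaideur in \cite{BL1}, where one example is studied in depth. Its fixed point $\GJ$ is called the Jacaranda tree. The two main theorems of \cite{BL1} say that the closure $X$ of the orbit of $\GJ$ is minimal and not periodic, and that a tree of $X$ has at most $3^n$ preimages of order $n$ in $X$.

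Our first motivation is to find the true size of this \emph{backward complexity}. It matters because the iterates of a transfer operator are sums over preimages. By analogy with the tree-pressure of \cite{Prz}, it is conjectured in \cite{BL1} that the exponential growth rate of the number of preimages exists and is maximal for most trees. A second conjecture is that this rate equals the growth rate of the number of patches. We show that the right scale is polynomial, and we compare the two complexities at that scale.

To our knowledge, the only later work on these questions is \cite{BL2}. It proves that $X$ is strongly aperiodic and states a linear upper bound for the number of patches. That bound turns out to be incorrect, although its consequences on entropy remain true (see Remark \ref{rem-linear}).

Our second motivation is to know which other substreetutions satisfy the two main theorems of \cite{BL1}. We answer this in the setting of that paper, namely marked substreetutions of length 2 with two colors.

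Our main tool is a coding of trees by dyadic integers whose non-zero digits carry a label. It adapts two classical constructions for substitutions on the line: the odometer factor (see \cite{Dek}) and the prefix-suffix expansion (see \cite{CS}). It also refines the source map and the types of \cite{BL1}, where the preimages of order 1 in the Jacaranda set are listed. No result from these papers is needed in the proofs.

\subsection{Settings and results}

\subsubsection{Colored trees and their dynamics}
Let $\FFF$ be the set of finite words in the letters $a,b$, with empty word $e$. Its elements are called \emph{sites}. A \emph{tree} is a map $\GA:\om\mapsto\GA_\om$ from $\FFF$ to $\{0,1\}$. Its \emph{root} is $\GA_e$, and its \emph{line} $n\ge0$ is its restriction to words of length $n$. Two trees are at distance $2^{-n}$ if $n$ is the first line where they differ. A \emph{path} is a sequence of sites, each obtained by appending a letter to the previous one.

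We set $(T_\om\GA)_{\om'}=\GA_{\om\om'}$, so that $T_{\om\om'}=T_{\om'}\circ T_\om$. The trees $T_a\GA$ and $T_b\GA$ are the \emph{branches} of $\GA$, and we write $\GA=\tr{\GA_e}{T_a\GA}{T_b\GA}$. A closed invariant set is \emph{minimal} if the orbit $\{T_\om\GA,\ \om\in\FFF\}$ of each of its elements is dense in it.

\subsubsection{Substreetutions}
\begin{definition}
Let $f_a,f_b$ be maps from $\{0,1\}$ to itself. Let $s:\{a,b\}^2\to\{a,b\}$ be onto, and extend it, two letters at a time, to words of even length. The associated \emph{substreetution} $H$ is given by
\begin{equation}\label{eq-def}
(H\GB)_\om=\GB_{s(\om)},\qquad (H\GB)_{\om c}=f_c(\GB_{s(\om)})\qquad(|\om|\text{ even},\ c=a,b).
\end{equation}
Its \emph{grammar} is the word $s(aa)s(ab)s(ba)s(bb)$, written in capitals.
\end{definition}

Thus $H$ replaces a color $g$ by $\tr g{f_a(g)}{f_b(g)}$, and $s$ is the source map. These are the marked substreetutions of \cite{BL1} which have a fixed point and whose grammar uses both letters. In the cases left aside, each even line of a fixed point has a single color.

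If two trees agree on their first $n$ lines, their images agree on the first $2n$. Hence $H$ has exactly two fixed points, $\GJ$ with root $0$ and $\GJ'$ with root $1$. On its first $2^k$ lines, $H^k\GB$ agrees with the fixed point whose root is $\GB_e$. We always assume that $\GJ$ contains a $1$. We denote by $X$ the closure of the orbit of $\GJ$, and we set
$$p(n,\GA)=\#\{\GB\in X,\ T_\om\GB=\GA\text{ for some }\om\text{ with }|\om|=n\},$$
and $P(n)=\sup_{\GA\in X}p(n,\GA)$. Finally, $R_n$ is the number of \emph{patches} of size $n$, that is, of restrictions of elements of $X$ to their first $n$ lines.

The \emph{Jacaranda substreetution} has $f_a\equiv1$, $f_b\equiv0$ and grammar BBAB.

\subsubsection{Results}
The first theorem replaces the bound $P(n)\le3^n$ by an equality. It involves the Jacobsthal numbers $j_k=(2^k-(-1)^k)/3$, that is, $j_2=1$, $j_3=3$, $j_4=5$, $j_5=11$, and so on.

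\begin{maintheorem}\label{thA}
For the Jacaranda substreetution, $P(1)=3$, $P(2)=4$ and $P(3)=6$. If $k\ge3$ and $j_k<n\le j_{k+1}$, then
$$P(n)=\begin{cases}3\cdot2^{(k-1)/2}&\text{if $k$ is odd,}\\ 9\cdot2^{(k-4)/2}&\text{if $k$ is even.}\end{cases}$$
Consequently, for every $n\ge1$,
$$\frac{3\sqrt3}2<\frac{P(n)}{\sqrt n}<\frac{9\sqrt3}4,$$
and these constants are the lower and upper limits of $P(n)/\sqrt n$.
\end{maintheorem}

We write $u\asymp v$ when $u/v$ stays between two positive absolute constants.

\begin{maintheorem}\label{thB}
For the Jacaranda substreetution, for every $\GA\in X$ and every $N\ge1$,
$$\max_{1\le n\le N}p(n,\GA)\asymp\sqrt N\qquad\text{and}\qquad\sum_{n=1}^Np(n,\GA)\asymp R_N\asymp N^{\log_2(1+\sqrt2)}.$$
Moreover, $\lim\frac1n\log p(n,\GA)=\lim\frac1n\log R_n=0$ for every $\GA\in X$. Hence both conjectures of \cite{BL1} hold.
\end{maintheorem}

The last two theorems concern an arbitrary substreetution. We say that $\GJ$ is \emph{almost periodic along paths} if, for each neighborhood $U$ of $\GJ$, every sufficiently long path contains a site $\om$ with $T_\om\GJ\in U$. This is stronger than minimality of $X$. It is the property which is proved in \cite{BL1} for the Jacaranda tree, and disproved there for an example with grammar ABBA.

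\begin{maintheorem}\label{thC}
Let $H$ be a substreetution and let $E=\{c\in\{a,b\},\ f_c(1)=1\}$.
\begin{enumerate}
\item $X$ is finite if and only if $f_c\circ f_x=f_{s(xc)}$ for all letters $x,c$.
\item $X$ is minimal if and only if $E\ne\{a,b\}$.
\item $\GJ$ is almost periodic along paths if and only if either $E=\emptyset$, or $E=\{c\}$ and $s(ca)=s(cb)\ne c$.
\end{enumerate}
\end{maintheorem}

We call \emph{exceptional} the grammars AAAB, AABA, BBBA and their mirror images ABBB, BABB, BAAA.

\begin{maintheorem}\label{thD}
Let $H$ be a substreetution such that $X$ is minimal and infinite.
\begin{enumerate}
\item If the grammar is exceptional and $f_a\ne f_b$, then $p(1,\GA)=+\infty$ for some $\GA\in X$.
\item In all other cases, $P(n)=O(n^{\log_83})$.
\end{enumerate}
The exponent $\log_83=0.528\ldots$ is optimal: for $f_a(g)=g$, $f_b(g)=1-g$ and the grammar BBAB, $P(n)\ge n^{\log_83}$ for infinitely many $n$.
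\end{maintheorem}

\subsection{Plan of the paper}
In Section \ref{sec-gene} we introduce codes and construct the factor map onto the odometer.

\medskip\noindent
Section \ref{sec-descr} describes all the trees of the Jacaranda set. We use this to count preimages in Section \ref{sec-A} and patches in Section \ref{sec-B}.

\medskip\noindent
Theorems \ref{thC} and \ref{thD} are proved in Section \ref{sec-more}, which only depends on Section \ref{sec-gene}.

\section{General facts on substreetutions}\label{sec-gene}

\subsection{Source and codes}
By \eqref{eq-def}, $H$ is one-to-one and $T_\om H=HT_{s(\om)}$ whenever $|\om|$ is even. For letters $x,c$ we set
$$H_x=T_xH,\qquad L_x(c)=s(xc),\qquad\text{so that}\qquad T_cH_x=HT_{L_x(c)}.$$
We also set $H_*=H$.

\begin{definition}
A \emph{code} is a finite or infinite word $\xi=\xi_0\xi_1\ldots$ in the symbols $*,a,b$. Its \emph{value} is the dyadic integer $[\xi]=\sum_{\xi_i\ne*}2^i\in\ZZ_2$. For a code of length $k$ we set $H_\xi=H_{\xi_0}\circ\dots\circ H_{\xi_{k-1}}$.

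A \emph{run} of a dyadic integer is a maximal interval of positions, possibly infinite, where its digits equal $1$. The runs of a code are those of its value.
\end{definition}

The word ``letter'' always means $a$ or $b$. For letters $x_1,\dots,x_\ell$, iterating the relation above gives
\begin{equation}\label{eq-run}
H_{x_1\ldots x_\ell}\GB=\tr{f_{x_1}\circ\dots\circ f_{x_\ell}(\GB_e)}{H^\ell T_{L(a)}\GB}{H^\ell T_{L(b)}\GB},
\end{equation}
where $L=L_{x_\ell}\circ\dots\circ L_{x_1}$.

\begin{lemma}\label{lem-codes}
If $0\le N<2^k$, then $\{T_\om H^k,\ |\om|=N\}=\{H_\xi,\ |\xi|=k,\ [\xi]=N\}$.
\end{lemma}
\begin{proof}
This is clear for $k=0$. If $k\ge1$ and $|\om|=2N'$, then $T_\om H^k=H_*T_{s(\om)}H^{k-1}$ and $T_{\om c}H^k=H_cT_{s(\om)}H^{k-1}$. As $s(\om)$ ranges over all words of length $N'$, the result follows by induction.
\end{proof}

Let $X_{k,N}$ be the closure of $\{T_\om\GJ,\ |\om|\equiv N\bmod2^k\}$. For fixed $k$ these sets cover $X$. If $2^k$ divides $|\om'|$, then $T_{\om'\om}\GJ=T_\om H^kT_{s^k(\om')}\GJ$. By compactness,
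\begin{equation}\label{eq-XkN}
X_{k,N}=\bigcup_{|\om|=N}T_\om H^k(X)\qquad(0\le N<2^k).
\end{equation}
In particular $H(X)\subset X$. Since $X$ contains a tree with root $1$, it contains $\GJ'$.

\subsection{The odometer factor}
\begin{proposition}\label{prop-odo}
Assume that $X$ is minimal and infinite. There is a continuous map $\pi:X\to\ZZ_2$ with $\pi(T_\om\GJ)=|\om|$ for all $\om$. It satisfies $\pi\circ T_c=\pi+1$, and its fibers $X_z=\pi^{-1}(z)$ satisfy
$$X_{2z}=H(X_z),\qquad X_{2z+1}=H_a(X_z)\cup H_b(X_z),\qquad X_0=\{\GJ,\GJ'\}.$$
\end{proposition}
\begin{proof}
Suppose that $X_{k,N}$ meets $X_{k,N'}$, where $N'-N$ has dyadic valuation $j<k$. Applying some $T_\om$ with $|\om|\equiv-N\bmod2^k$, we find that $X_{j+1,0}$ meets $X_{j+1,2^j}$. By \eqref{eq-XkN} and Lemma \ref{lem-codes}, $H^jH\GB=H^jH_x\GB'$ for some $\GB,\GB'\in X$ and some letter $x$. Hence $\GC:=H\GB=H_x\GB'$.

The first expression gives $\GC_{\om c}=f_c(\GC_\om)$ for even $|\om|$, and the second gives it for odd $|\om|$. Each $T_\om\GC$ is thus determined by its root. The orbit of $\GC$ is finite, which contradicts the assumption.

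Therefore the sets $X_{k,N}$, $0\le N<2^k$, form nested partitions of $X$ into closed sets, and this defines $\pi$. The relations $\pi\circ T_c=\pi+1$ and $\pi\circ H=2\pi$ hold on the orbit of $\GJ$, hence on $X$. The first two equalities now follow from \eqref{eq-XkN} with $k=1$, and $X_0=\bigcap_kH^k(X)=\{\GJ,\GJ'\}$.
\end{proof}

\begin{remark}
It follows that $T_\om\GA\ne\GA$ for $\GA\in X$ and $\om\ne e$. This extends the strong aperiodicity of \cite{BL2} to every infinite minimal $X$.
\end{remark}

\section{Description of the Jacaranda set}\label{sec-descr}

In Sections \ref{sec-descr} to \ref{sec-B}, $H$ is the Jacaranda substreetution. By Theorem \ref{thC} (or by \cite{BL1}), $X$ is minimal and infinite. We identify $f_a$ and $f_b$ with their values $1$ and $0$. Here $L_a\equiv b$ and $L_b$ is the identity, so for $\ell\ge1$ Equality \eqref{eq-run} reads
\begin{equation}\label{eq-runJ}
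H_{x_1\ldots x_\ell}\GB=\begin{cases}\tr0{H^\ell T_a\GB}{H^\ell T_b\GB}&\text{if }x_1\ldots x_\ell=b^\ell,\\
\tr{f_{x_1}}{H^\ell T_b\GB}{H^\ell T_b\GB}&\text{otherwise.}\end{cases}
\end{equation}
If a word of even length ends with $b$, so does its source. By induction $\GJ_{\om b}=0$ for all $\om$, hence $\GB_b=0$ for all $\GB\in X$.

\subsection{Trees defined by infinite codes}
\begin{definition}
A run of a code is \emph{open} if all its letters are $b$, and \emph{closed} otherwise. This is the \emph{state} of the run. The \emph{profile} of a code consists of the states of its runs and of its first letter (its first symbol other than $*$), if there is one.
\end{definition}

\begin{lemma}\label{lem-Phi}
For every infinite code $\xi$, the limit $\Phi(\xi)=\lim_kH_{\xi_0\ldots\xi_{k-1}}\GJ$ exists and belongs to $X_{[\xi]}$. Every tree of $X$ other than $\GJ'$ is of this form.
\end{lemma}
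\begin{proof}
Clearly $\Phi(*^\infty)=\GJ$. If $\xi$ has no $*$, then \eqref{eq-runJ} gives
\begin{equation}\label{eq-inf}
\Phi(b^\infty)=\tr0{\GJ'}{\GJ},\qquad\Phi(\xi)=\tr{f_{\xi_0}}{\GJ}{\GJ}\quad\text{for }\xi\ne b^\infty.
\end{equation}
By continuity, the limit exists when $\xi$ has finitely many $*$'s.

Now let $\xi\ne*^\infty$ have infinitely many $*$'s. If two trees agree on lines $1$ to $n$, their images by any one of $H_*,H_a,H_b$ agree on lines $1$ to $2n$. Moreover, line $1$ of $H\GB$ is always $10$. So if $\xi_i=*$ and $k>i$, lines $1$ to $2^i$ of $H_{\xi_0\ldots\xi_{k-1}}\GB$ depend neither on $\GB$ nor on $k$. For large $k$ the root is $f_x$, where $x$ is the first letter of $\xi$. Hence $H_{\xi_0\ldots\xi_{k-1}}\GB^k$ converges for any sequence of trees $(\GB^k)$, to a limit which does not depend on that sequence. In all cases $\pi(\Phi(\xi))=[\xi]$ by continuity.

Let $\GA\in X_z$ with $z\ne0$. Proposition \ref{prop-odo} gives a code $\xi$ of value $z$ and trees $\GB^k\in X$ with $\GA=H_{\xi_0\ldots\xi_{k-1}}\GB^k$. If $\xi$ has infinitely many $*$'s, then $\GA=\Phi(\xi)$. Otherwise some $\GB^k$ is in $X_{-1}$. Its branches are in $\{\GJ,\GJ'\}$, the second one is $\GJ$, and by \eqref{eq-runJ} they are equal if the root is $1$. So $\GB^k$ is one of the three trees in \eqref{eq-inf}, and again $\GA$ has a code.
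\end{proof}

Note that $\Phi(\xi\eta)=H_\xi\Phi(\eta)$ for any finite code $\xi$. The next lemma describes how a carry goes through a code.

\begin{lemma}\label{lem-carry}
Let $\xi$ be a code of length $K$. Set $S(\xi)=\{b\}$ if position $K-1$ belongs to a closed run, and $S(\xi)=\{a,b\}$ otherwise. Then
$$\{T_\om H_\xi,\ |\om|=2^K-[\xi]\}=\{H^KT_c,\ c\in S(\xi)\}.$$
\end{lemma}
\begin{proof}
We use induction on $K$, the case $K=0$ being clear. Appending a letter $x$ to $\xi$ does not change the length of $\om$, and $H^KT_cH_x=H^{K+1}T_{L_x(c)}$. This agrees with $S(\xi x)=L_x(S(\xi))$.

Appending $*$ increases the length of $\om$ by $2^K$. For $|\om'|=2^K$ we have $T_{\om'}H^KT_cH=H^{K+1}T_{s(cc')}$, where $c'=s^K(\om')$ is an arbitrary letter. As $b\in S(\xi)$, the letter $s(cc')$ takes both values.
\end{proof}

\subsection{Codes which define the same tree}
\begin{proposition}\label{prop-profile}
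Two infinite codes have the same image by $\Phi$ if and only if they have the same value and the same profile. Moreover:
\begin{enumerate}
\item a run of $\xi$ starting at position $i$ is open if and only if line $2^i-[\xi_0\ldots\xi_{i-1}]$ of $\Phi(\xi)$ contains a $1$;
\item for a finite code $\xi$ of given length, $H_\xi$ only depends on the value and the profile.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $\xi=\xi^-\xi^+$ with $|\xi^-|=i$. Then $S(\xi^-)=\{a,b\}$. By Lemma \ref{lem-carry}, the line in question carries the same set of colors as line $1$ of $\Phi(\xi^+)$. That line is $10$ if the run is open and $00$ if it is closed. This follows from \eqref{eq-inf} for an infinite run, and from \eqref{eq-runJ} applied to a tree of $H(X)$ for a finite run.

(2) The branches of $H\GB$ only depend on those of $\GB$. By \eqref{eq-runJ}, the branches of $H_{x_1\ldots x_\ell}\GB$ only depend on those of $\GB$, on $\ell$ and on the state of the run. The root of $H_\xi\GB$ is $f_x$ if $x$ is the first letter of $\xi$, and $\GB_e$ if there is no letter.

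Now $\Phi(\xi)$ determines the value through $\pi$, the first letter through its root, and the states through (1). Conversely, if two infinite codes have the same value and profile, so do their prefixes of length $k$ for infinitely many $k$. We conclude by (2).
\end{proof}

We may thus speak of the profile of a tree. For $y\in\ZZ$, let $r(y)$ be the number of its runs and let $F(y)=\#X_y$. If the lowest run has length $1$, its state determines the first letter. Otherwise this run offers three possibilities: open, closed starting with $a$, or closed starting with $b$. Hence, for $y\ne0$,
\begin{equation}\label{eq-F}
F(y)=\begin{cases}2^{r(y)}&\text{if the lowest run of $y$ has length 1,}\\3\cdot2^{r(y)-1}&\text{otherwise.}\end{cases}
\end{equation}

\section{Preimages and proof of Theorem \ref{thA}}\label{sec-A}

\subsection{Preimages of a given tree}
Fix $\GA\in X_z$ and $n\ge1$. The preimages of order $n$ lie in $X_y$, where $y=z-n$. Let $y+m$ be the element of $\{y+1,\dots,y+n\}$ with the largest dyadic valuation, and let $K\le+\infty$ be this valuation.

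If $K$ is finite, then $y+m\pm2^K$ have larger valuations and lie outside that set. Therefore $y':=2^K-m$ and $z':=n-m$ belong to $[0,2^K)$, and for some $t\in\ZZ_2$,
$$y=y'+2^{K+1}t,\qquad z=z'+2^K+2^{K+1}t.$$
Conversely, every choice of $K$, of $y',z'\in[0,2^K)$ and of $t$ occurs, with $n=2^K-y'+z'$.

The digits of $-m$ are the $K$ digits of $y'$ followed by $1$'s. By \eqref{eq-F},
\begin{equation}\label{eq-Fm}
F(-m)=\begin{cases}3&\text{if }y'=0\text{ or }y'=2^{K-1},\\2F(y')&\text{if }0<y'<2^{K-1},\\F(y')&\text{if }y'>2^{K-1}.\end{cases}
\end{equation}
In particular $F(y')\le F(-m)$.

\begin{proposition}\label{prop-pre}
We always have $\frac13F(-m)\le p(n,\GA)\le2F(-m)$. Furthermore, $p(n,\GA)\le F(-m)$, except possibly in the following two cases, where $K$ is finite.
\begin{enumerate}
\item[(i)] If $y'\ge2^{K-1}$ and $0<z'<2^{K-1}$, then $p(n,\GA)\le\lfloor\frac32F(y')\rfloor$.
\item[(ii)] If $y'\ge2^{K-1}$ and $z'\ge2^{K-1}$, then $p(n,\GA)\le2F(y')$.
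\end{enumerate}
For given $K,y',z'$, the bounds in (i) and (ii) are attained by some $\GA$.
\end{proposition}
\begin{proof}
$\bullet$ Assume $K=+\infty$. Then $y=-m$, so $p(n,\GA)\le F(-m)$. Cut a code of value $-m$ just before its infinite run. By Lemma \ref{lem-carry} and \eqref{eq-inf}, the images of order $m$ of the corresponding tree are $\GJ$ and, if the infinite run is open, also $\GJ'$. In particular $p(1,\GJ)=3$.

Here $z=n-m$ is a non-negative integer. By \eqref{eq-XkN} with $2^k>z$, the tree $\GA$ is an image of order $z$ of $\GJ$ or $\GJ'$. So all trees of $X_{-m}$ whose infinite run is open are preimages of $\GA$. They make up at least one third of $X_{-m}$.

\medskip
$\bullet$ From now on $K$ is finite. A code of value $y$ has the form $\xi^-{*}\,\xi^+$ with $|\xi^-|=K$. By Lemmas \ref{lem-carry} and \ref{lem-codes}, the images of order $n=m+z'$ of $\Phi(\xi^-{*}\,\xi^+)$ are exactly the trees
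\begin{equation}\label{eq-images}
\Phi(\eta^-c\,\xi^+),\qquad c\in S(\xi^-),\quad|\eta^-|=K,\quad[\eta^-]=z'.
\end{equation}
Since $z\ne0$, we can write $\GA=\Phi(\eta^-c\,\eta^+)$. Then $\Phi(\xi^-{*}\,\eta^+)$ is a preimage whenever $[\xi^-]=y'$ and $S(\xi^-)=\{a,b\}$. This leaves free the states of the $r(-m)-1$ runs of $y'$ which avoid position $K-1$. Hence $p(n,\GA)\ge2^{r(-m)-1}\ge\frac13F(-m)$.

Let $\rho^+$ be the run of $y$ starting at $K+1$. It exists if and only if $t$ is odd. The other runs of $y$ above $K$ are also runs of $z$. Call \emph{candidate} a tree of $X_y$ in which these other runs have the same states as in $\GA$. By \eqref{eq-images}, every preimage is a candidate.

If $y'=0$, there are at most $3=F(-m)$ candidates. Indeed, either $y=0$, or only the first letter and the state of the lowest run can vary. If $y'>0$, there are $F(y')$ candidates for even $t$ and $2F(y')$ for odd $t$. In view of \eqref{eq-Fm}, it remains to study the case where $t$ is odd and $y'\ge2^{K-1}$.

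\medskip
$\bullet$ In that case let $\rho^-$ be the run of $y$ ending at $K-1$, and let $\rho$ be the run of $z$ containing $K$. Among the $F(y')$ profiles of $\xi^-$, exactly $\lfloor F(y')/2\rfloor$ have $\rho^-$ open.

Suppose $z'=0$. Then the letter $c$ in \eqref{eq-images} must be the first letter of $\GA$. If $c=a$, then $\rho^-$ is open. If $c=b$, then $\rho^+$ has the state of $\rho$. Either way $p(n,\GA)\le F(y')$.

Suppose $0<z'<2^{K-1}$. Then $\rho=\{K\}\cup\rho^+$, and the first letter of $\GA$ lies in $\eta^-$. If $\rho$ is open in $\GA$, then $\rho^+$ is open in every preimage, and $p(n,\GA)\le F(y')$. If $\rho$ is closed, a candidate is a preimage if and only if $\rho^+$ is closed or $\rho^-$ is open. Then $p(n,\GA)=F(y')+\lfloor F(y')/2\rfloor$.

Suppose $z'\ge2^{K-1}$, and choose $\GA$ so that $\eta^-$ ends with $a$. With this $\eta^-$, the run $\rho$ is closed in \eqref{eq-images} whatever $c$ and $\xi^+$ are. All $2F(y')$ candidates are then preimages.
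\end{proof}

\subsection{Proof of Theorem \ref{thA}}
Set $\ga_{2r-1}=2^r$ and $\ga_{2r}=3\cdot2^{r-1}$ for $r\ge1$. These are the values in \eqref{eq-F}, in increasing order. We have $\ga_{k+2}=2\ga_k$ and $\ga_{k+1}\le\frac32\ga_k$. The formula to be proved is $P(n)=\frac32\ga_k$.

\begin{lemma}\label{lem-jac}
For $h\ge2$, the least $m\ge1$ with $F(-m)=\ga_h$ is $j_h$.
\end{lemma}
\begin{proof}
The integer $m-1$ is the sum of the $2^i$ over the positions $i$ where $-m$ has digit $0$. If $-m$ has $r$ runs, then $r-1$ of them are finite. They are followed by zeros at positions $i_1<\dots<i_{r-1}$, spaced by at least $2$.

If $h=2r-1$, then $i_1=1$ and $m\ge1+(2+8+\dots+2^{2r-3})=j_{2r-1}$. If $h=2r$, all these positions are at least $2$, and $m\ge1+4+\dots+4^{r-1}=j_{2r}$. Placing the zeros as low as allowed, with no other zero, gives equality.
\end{proof}

\subsubsection{Upper bound}
We first look at case (ii) of Proposition \ref{prop-pre}. Write $F(y')=\ga_h$. The runs of $y'$ and the zeros between them occupy at least $h$ positions, so $K\ge h$ and $n\ge m+2^{h-1}$. If $h=1$, then $n\ge2$ and $p(n,\GA)\le4$. If $h=2$, then $n\ge3$ and $p(n,\GA)\le6$. If $h\ge3$, then $F(-m)=\ga_h$ by \eqref{eq-Fm}. As $j_{h+1}-j_h=2j_{h-1}<2^{h-1}$, Lemma \ref{lem-jac} gives
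\begin{equation}\label{eq-ii}
n\ge j_h+2^{h-1}>j_{h+1}\qquad\text{and}\qquad p(n,\GA)\le\ga_{h+2}.
\end{equation}

Let $k\ge3$ and $n\le j_{k+1}$. In case (ii), either $p(n,\GA)\le6\le\frac32\ga_k$, or \eqref{eq-ii} forces $h\le k-1$ and $p(n,\GA)\le\ga_{k+1}$. In case (i) we have $m<n\le j_{k+1}$, so $F(y')\le F(-m)\le\ga_k$. In the remaining cases $p(n,\GA)\le F(-m)\le\ga_{k+1}$. Hence $P(n)\le\frac32\ga_k$.

Since $F(-1)=F(-2)=3$ and $F(-3)=4$, the same discussion gives $P(1)\le3$, $P(2)\le4$ and $P(3)\le6$.

\subsubsection{Lower bound}
Let $1\le m<n$ and choose $K$ with $2^{K-1}>n$. Then $y'=2^K-m$ and $z'=n-m$ fall in case (i), and $F(y')=F(-m)$. So $P(n)\ge\lfloor\frac32F(-m)\rfloor$. With $m=j_k$ this gives $P(n)\ge\frac32\ga_k$ for $k\ge3$ and $n>j_k$. With $m=1$ it gives $P(2)\ge4$. Case (ii) with $K=2$, $y'=3$, $z'=2$ gives $P(3)\ge6$, and we have seen that $p(1,\GJ)=3$.

\subsubsection{The constants}
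Let $k\ge3$ and $j_k<n\le j_{k+1}$. For odd $k$, we have $P(n)^2=\frac92\,2^k$ and $\frac13<n2^{-k}<\frac23$. For even $k$, we have $P(n)^2=\frac{81}{16}\,2^k$ and $\frac13<n2^{-k}<\frac34$. In both cases
$$\frac{27}4<\frac{P(n)^2}n<\frac{243}{16},$$
and this also holds for $n\le3$. The left-hand side is approached along $n=j_{k+1}$ with $k$ odd, and the right-hand side along $n=j_k+1$ with $k$ even. \qed

\section{Patches and proof of Theorem \ref{thB}}\label{sec-B}

Set $Q_k=\sum_{0\le u<2^k}2^{r(u)}$, so that $Q_0=1$ and $Q_1=3$. Adding a top digit to $u$ creates a run exactly when the new digit is $1$ and the previous one is $0$. Hence $Q_{k+1}=2Q_k+Q_{k-1}$ and
$$Q_k\asymp(1+\sqrt2)^k.$$

\begin{lemma}\label{lem-pr}
Let $\GA\in X$ and $2^k\le n<2^{k+1}$. Let $u\in[0,2^k)$ be the residue of $\pi(\GA)-n$ modulo $2^k$. Then
$$\tfrac13\,2^{r(u)}\le p(n,\GA)\le6\cdot2^{r(u)}.$$
\end{lemma}
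\begin{proof}
We use the notation of Section \ref{sec-A}. As $n\ge2^k$, we have $K\ge k$, so $-m\equiv u\bmod2^k$. As $m<2^{k+1}$, all digits of $-m$ from position $k+1$ on equal $1$. Thus $r(u)\le r(-m)\le r(u)+1$. We conclude by \eqref{eq-F} and Proposition \ref{prop-pre}.
\end{proof}

\begin{lemma}\label{lem-patch}
For every $k$, we have $R_{2^k}\le16Q_k$ and $R_{2^{k+1}}\ge Q_k$.
\end{lemma}
\begin{proof}
Every tree of $X$ has the form $H_\xi\GB=T_\om H^k\GB$ with $|\xi|=k$ and $|\om|<2^k$. Its first $2^k$ lines are determined by the map $H_\xi$ and by the first two lines of $\GB$. There are at most $2Q_k$ such maps by Proposition \ref{prop-profile}(2), and at most $8$ choices for these two lines. This gives the first inequality.

For each $u<2^k$ and each choice of states for the runs of $u$, pick a tree of $X_u$ with these states. We show that these $Q_k$ trees have different patches of size $2^{k+1}$. Two trees with the same $u$ differ on a line of index at most $2^{k-1}$, by Proposition \ref{prop-profile}(1).

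Let $\GA\in X_u$ and $\GA'\in X_{u'}$, where $u-u'$ has valuation $j<k$. For some $\om$ with $|\om|<2^j$ we have $T_\om\GA=H^j\GC$ and $T_\om\GA'=H^j\GC'$, where $\pi(\GC)$ and $\pi(\GC')$ have different parities. For $\GB\in X$ we have $(H\GB)_{aa}=\GB_b=0$ and $(H_c\GB)_{aa}=1$. So $\GC$ and $\GC'$ differ on line $2$. Hence $\GA$ and $\GA'$ differ on line $|\om|+2^{j+1}<2^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
When $n$ ranges over $[2^k,2^{k+1})$, the residue $u$ of Lemma \ref{lem-pr} takes each value in $[0,2^k)$ once. The largest value of $r(u)$ is $\lceil k/2\rceil$. So on this interval the maximum of $p(n,\GA)$ is $\asymp2^{k/2}$ and the sum is $\asymp Q_k$. This gives the estimates on preimages. The estimate on $R_N$ follows from Lemma \ref{lem-patch}, because $R_N$ is non-decreasing. Lemma \ref{lem-pr} also shows that $p(n,\GA)\ge1$, so both limits exist and vanish.
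\end{proof}

\begin{remark}\label{rem-linear}
As $\log_2(1+\sqrt2)=1.271\ldots$, Theorem \ref{thB} contradicts the bound $R_n\le Cn+4$ stated in \cite[Theorem B]{BL2}. That bound is derived from the inequality $R_{2n}\le R_n+R_{n+1}$, whose proof bounds the number of odd patches by the number of even patches lying just above them. But an even patch has two different branches, so this correspondence is not one-to-one. The zero entropy results of \cite{BL2} only need subexponential growth of $R_n$, which Theorem \ref{thB} provides.
\end{remark}

\section{Results for general substreetutions}\label{sec-more}

\subsection{Proof of Theorem \ref{thC}}
(1) If $X$ is finite, then $H$ permutes $X$, so $X=\bigcap_kH^k(X)=\{\GJ,\GJ'\}$. Every tree of $X$ with root $g$ then has color $f_c(g)$ at site $c$. Its color at site $xc$ is therefore $f_c(f_x(g))$. As it is fixed by $H$, this color is also $f_{s(xc)}(g)$.

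Conversely, assume these relations, and define $\GC$ by $\GC_e=0$ and $\GC_{\om c}=f_c(\GC_\om)$. Then $\GC_\om=\GC_{s(\om)}$ for even $|\om|$, so $H\GC=\GC$ and $\GC=\GJ$. The orbit of $\GC$ has at most two elements.

\medskip
(2) If $E=\{a,b\}$, then $\GJ'$ is the constant tree $1$, and $\{\GJ'\}$ is a proper closed invariant subset of $X$.

Otherwise every tree $H\GB$ has a $0$ in its first two lines. Let $\GA\in X$. By \eqref{eq-XkN}, for each $k$ the orbit of $\GA$ contains some $H^{k+1}\GB$. It thus contains all the $H^kT_\om H\GB$. One of them has root $0$, and agrees with $\GJ$ on $2^k$ lines. So the closure of the orbit of $\GA$ contains $\GJ$ and equals $X$.

\medskip
(3) If $\GJ$ has arbitrarily long paths colored $1$, it is not almost periodic along paths. Suppose on the contrary that every path of $N$ sites meets the color $0$. A path of $2^kN$ sites contains $N$ sites $\om$ whose length is divisible by $2^k$, and their images by $s^k$ form a path. For one of them, $T_\om\GJ=H^kT_{s^k(\om)}\GJ$ has root $0$, and agrees with $\GJ$ on $2^k$ lines. So $\GJ$ is almost periodic along paths.

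Call a word of length $2^k$ \emph{good} if all its proper prefixes have color $1$ in $\GJ'$. If $2^k$ divides $|\om|$ and $\GJ_\om=1$, then $T_\om\GJ$ agrees with $\GJ'$ on $2^k$ lines. Since also $\GJ'\in X$, the tree $\GJ$ has arbitrarily long paths colored $1$ if and only if good words exist for all $k$.

Let $V_k\subset\{a,b\}$ be the set of the $s^k(\om)$ with $\om$ good of length $2^k$. For $|\om|=|\om'|=2^k$, the word $\om\om'$ is good if and only if $\om$ and $\om'$ are good and $\GJ'_\om=f_{s^k(\om)}(1)$ equals $1$. Hence
$$V_0=\{a,b\},\qquad V_{k+1}=\bigcup_{c\in V_k\cap E}L_c(V_k).$$
If $E=\emptyset$, then $V_1=\emptyset$. If $E=\{a,b\}$, no $V_k$ is empty. Let $E=\{c\}$. If $L_c$ is a bijection or $L_c\equiv c$, then $c\in V_k$ for all $k$. Otherwise $L_c$ is the other constant, and $V_2=\emptyset$. \qed

\subsection{Exceptional grammars}
From now on $X$ is minimal and infinite. No color is fixed by both $f_a$ and $f_b$, by Theorem \ref{thC} and because $\GJ$ contains a $1$. So if $f_a\ne f_b$, the pair is of one of three kinds:
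\begin{enumerate}
\item[(I)] $f_a$ and $f_b$ are the two constants;
\item[(II)] they are the two bijections;
\item[(III)] one is a constant $g_0$ and the other is $g\mapsto1-g$.
\end{enumerate}
For kind (III), the two maps differ at $g_0$, and both send $1-g_0$ to $g_0$.

\begin{proof}[Proof of Theorem \ref{thD}(1)]
Exchanging $a$ and $b$ if necessary, we assume that the grammar is AAAB, AABA or BBBA. Then $L_b$ is a bijection and $L_a$ is a constant $d$. If $d=b$, then $L_b(b)=a$.

Write $\GB\approx\GB'$ when $\GB_e=\GB'_e$ and $T_d\GB=T_d\GB'$. Set $\Gamma=H$ if $d=a$, and $\Gamma=H_bH$ if $d=b$. Then $T_d\Gamma$ equals $H_a$ or $HH_a$ respectively. Since $H_a\GB$ only depends on $\GB_e$ and $T_d\GB$, the map $\Gamma$ preserves $\approx$.

There are a color $g$ and a letter $x$ with
$$f_a(g)\ne f_b(g),\qquad f_b(f_b(g))=g,\qquad f_x(f_a(g))=g.$$
For kind (I), take the value of $f_b$ and $x=b$. For kind (II), take any $g$ and $x=a$. For kind (III), take $g_0$ and the letter of the constant map. Let $Y$ be the set of trees of $X$ with root $g$. By \eqref{eq-run}, for $\GB\in Y$,
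\begin{equation}\label{eq-two}
H_{bb}\GB=\tr g{H^2T_a\GB}{H^2T_b\GB}\approx\tr g{H^2T_d\GB}{H^2T_d\GB}=H_{xa}\GB.
\end{equation}
Hence $\Psi=\Gamma^2H_{bb}$ maps $Y$ into $Y$ and preserves $\approx$.

On trees with a given root, $H$ and $H_b$ are one-to-one, $H$ is a contraction, and $H_b$ does not increase distances. So $\Psi$ is a one-to-one contraction of the compact set $Y$. Let $\GC$ be its fixed point, and set $\GC'=\Gamma^2H_{xa}\GC\in Y$. By \eqref{eq-two}, $\GC'\approx\Psi\GC=\GC$. Thus $\Psi^q\GC'\approx\GC$ for all $q\ge0$.

We claim that $\GC'\ne\GC$. The image by $H$ of a tree with root $g$ has different branches, because $f_a(g)\ne f_b(g)$. If $\GB$ has different branches, so has $H_b\GB$. So has $H\GB$, since its branch $H_a\GB$ has equal branches and its branch $H_b\GB$ has not. Therefore $\GC=\Gamma^2H_{bb}\GC$ has different branches. By \eqref{eq-two}, $H_{xa}\GC\ne H_{bb}\GC$, and the claim follows.

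The only periodic point of $\Psi$ is $\GC$, and $\Psi$ is one-to-one. So the trees $\Psi^q\GC'$ are pairwise distinct, and they are all preimages of $T_d\GC$.
\end{proof}

\subsection{The other grammars}
We now assume that $f_a=f_b$ or that the grammar is not exceptional.

If $f_a=f_b$, an induction using \eqref{eq-def} shows that each line of $\GJ$ has a single color. Then $T_a=T_b$ and $H_a=H_b$ on $X$, and the next two lemmas are obvious. In their proofs we thus assume $f_a\ne f_b$. Up to exchanging $a$ and $b$, either the grammar is BBAB, or $L_a$ and $L_b$ are both bijections, or they are the two constants.

\begin{lemma}\label{lem-P1}
$P(1)$ is finite.
\end{lemma}
\begin{proof}
Call a map on $X$ \emph{bounded-to-one} if its fibers have bounded cardinality. The set $X_{-1}$ has at most $8$ elements. Any other $\GB\in X$ can be written $H_{x_1\ldots x_\ell}H\GC$, with $\GC\in X$ and $\ell\ge0$ letters. By \eqref{eq-run}, $T_c\GB=H^\ell H_{L(c)}\GC$, and $\ell$ is the valuation of $\pi(T_c\GB)$. The tree $\GB$ is determined by $\ell$, $\GC$, $L$ and its root. Hence $T_c$ is bounded-to-one as soon as $H_{L(c)}$ is, for every composition $L$ (possibly empty) of $L_a$ and $L_b$. In particular it suffices to show that $H_a$ and $H_b$ are bounded-to-one.

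If $L_c$ is a bijection, then $H_c\GB$ determines the branches of $\GB$, so $H_c$ is bounded-to-one. This settles the case of two bijections.

For BBAB, it shows that $H_b$ is bounded-to-one. As $L(b)=b$ for all $L$, so is $T_b$. As $H_a\GB$ determines $T_b\GB$, so is $H_a$.

Let $L_a$ and $L_b$ be constant, and let $\GB\in X\setminus X_0$. Write $\GB=H^j\GC$ with $\pi(\GC)$ odd. Then $j$ is determined by $\pi(H_c\GB)$, and $\GC$ has equal branches by \eqref{eq-run}. For $|\om|=2^{j+1}-1$ we get $T_\om H_c\GB=H^{j+1}T_a\GC$. So $H_c\GB$ determines $\GC$ up to its root.
\end{proof}

\begin{lemma}\label{lem-count}
For $\GB\in X$ and $0\le N<2^k$, there are at most $2\cdot3^{(k+1)/3}$ trees $T_\om H^k\GB$ with $|\om|=N$.
\end{lemma}
\begin{proof}
For $\CS\subset X$ and $\ell\ge1$, let $\CS_\ell$ be the union of the $H_{x_1\ldots x_\ell}(\CS)$ over all letters $x_1,\dots,x_\ell$. We shall find an equivalence relation on $X$, with classes of at most two elements, such that for every class $\CS$:
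\begin{center}
$H(\CS)$ lies in one class, and $\CS_\ell$ meets at most $\ell+1$ classes.
\end{center}
This is enough. Indeed, let $\ell_1,\ell_2,\dots$ be the lengths of the runs of $N$. By Lemma \ref{lem-codes}, our trees meet at most $\prod(\ell_i+1)$ classes. We have $\sum(\ell_i+1)\le k+1$, and $q\le3^{q/3}$ for every positive integer $q$. In each case below we read $\CS_\ell$ from \eqref{eq-run}.

\medskip
$\bullet$ \emph{Grammar BBAB.} Take equality. Then $\#\CS_1\le2$. Also $\#\CS_\ell\le3$, since all words other than $b^\ell$ give $L\equiv b$.

For the other grammars, $L$ takes at most two values.

\medskip
$\bullet$ \emph{Kind (I).} Declare equivalent two trees with the same branches. They have the same images by $H_a$ and by $H_b$, so $H$ respects the relation. The class of an element of $\CS_\ell$ only depends on $L$.

\medskip
$\bullet$ \emph{$L_a=L_b$, or kind (II) with $L_a,L_b$ bijective.} Take equality. In the first situation only the root varies. In the second, the root and $L$ only depend on the parity of the number of $a$'s. So $\#\CS_\ell\le2$.

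In the remaining cases $L_a(c)\ne L_b(c)$ for both letters $c$.

\medskip
$\bullet$ \emph{Kind (II) with $L_a,L_b$ constant, or kind (III) with $L_a,L_b$ bijective.} For kind (II), let $\GB^\dagger$ be obtained from $\GB$ by exchanging the branches and changing the root. For kind (III), define $\GB^\dagger$ only when $\GB_e=1-g_0$, by exchanging the branches. Declare $\GB$ and $\GB^\dagger$ equivalent when both are in $X$.

We have $H_a\GB^\dagger=H_b\GB$ and $H_b\GB^\dagger=H_a\GB$. Hence $H(\GB^\dagger)=(H\GB)^\dagger$, and $\CS_\ell=\{\GB\}_\ell$ for any $\GB\in\CS$. In particular $\#\CS_1\le2$. For kind (II), the elements of $\CS_\ell$ have equal branches, so their class only depends on $L$. For kind (III), at most two elements of $\CS_\ell$ have root $g_0$, and those with root $1-g_0$ are equivalent. So $\CS_\ell$ meets at most three classes.

\medskip
$\bullet$ \emph{Kind (III) with $L_a,L_b$ constant.} Take equality, and let $\CS=\{\GB\}$. As $\#\CS_1\le2$ and $\#\CS_\ell\le4$, only $\ell=2$ needs attention. Then $L=L_{x_2}$. If $\GB_e=g_0$, one choice of $x_2$ gives $f_{x_2}(g_0)=1-g_0$, and for this choice the tree does not depend on $x_1$. So $\#\CS_2\le3$.

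If $\GB_e=1-g_0$, we claim that $\GB$ has equal branches, which gives $\#\CS_2\le2$. Consider the set of trees having root $g_0$ or equal branches. It is closed and $H$-invariant, and it contains $H_a(X)\cup H_b(X)$. So it contains all $T_\om\GJ$ with $\om\ne e$, and these are dense in $X$ by minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}(2)]
Let $\GA\in X$ and $n\le2^k<2n$. Let $N\in[0,2^k)$ be the residue of $\pi(\GA)-n$ modulo $2^k$, and fix a word $v$ of length $2^{k+1}-N-n$. By \eqref{eq-XkN}, a preimage of order $n$ of $\GA$ has the form $T_\om H^k\GB$, with $|\om|=N$ and $\GB\in X$. For some $\om'$ of length $n$,
$$T_v\GA=T_{\om\om'v}H^k\GB=H^kT_{s^k(\om\om'v)}\GB.$$
The word $s^k(\om\om'v)$ has length $2$, and $H^k$ is one-to-one. So there are at most $P(2)\le P(1)^2$ possibilities for $\GB$. By Lemmas \ref{lem-P1} and \ref{lem-count},
\[p(n,\GA)\le2P(1)^2\,3^{(k+1)/3}=O(n^{\log_83}).\qedhere\]
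\end{proof}

\subsection{Optimality of the exponent}
Take $f_a(g)=g$, $f_b(g)=1-g$ and the grammar BBAB. By Theorem \ref{thC}, $X$ is minimal since $E=\{a\}$, and infinite since $f_a\circ f_a\ne f_{s(aa)}$.

Let $\beta$ be one of the codes $bb*$, $ba*$, $aa*$. The tree $H_\beta\GB$ determines $\GB$, because its second branch is $H^2H_b\GB$ and $H_b$ is one-to-one. It also determines $\beta$: its branches differ exactly when $\beta=bb*$, and the other two codes give different roots.

Concatenating $q$ such codes, we get $3^q$ different trees $H_\xi\GJ$, where all the $\xi$ have length $3q$ and the same value $N<8^q/2$. By Lemma \ref{lem-codes} they have the form $T_\om H^{3q}\GJ$ with $|\om|=N$. Set $n=8^q-N$. Since $s^{3q}(\om b^n)=b$, the map $T_{b^n}$ sends all of them to $H^{3q}T_b\GJ$. Hence
$$P(n)\ge3^q\ge n^{\log_83},$$
which completes the proof of Theorem \ref{thD}. \qed

\begin{thebibliography}{9}

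\bibitem{BL1} A. Baraviera and R. Leplaideur, \emph{Substreetutions and more on trees}, Ergodic Theory Dynam. Systems (2024), arXiv:2112.05242.

\bibitem{BL2} A. Baraviera and R. Leplaideur, \emph{The Jacaranda tree is strongly aperiodic and has zero entropy}, preprint (2023), arXiv:2304.08039.

\bibitem{CS} V. Canterini and A. Siegel, \emph{Automate des pr\'efixes-suffixes associ\'e \`a une substitution primitive}, J. Th\'eor. Nombres Bordeaux {\bf 13} (2001), 353--369.

\bibitem{Dek} F. M. Dekking, \emph{The spectrum of dynamical systems arising from substitutions of constant length}, Z. Wahrsch. Verw. Gebiete {\bf 41} (1978), 221--239.

\bibitem{Prz} F. Przytycki, \emph{Conical limit set and Poincar\'e exponent for iterations of rational functions}, Trans. Amer. Math. Soc. {\bf 351} (1999), 2081--2099.

\end{thebibliography}
\end{document}
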